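\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{A short proof that bridge and pants complexities converge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zupan showed that the dual curve and pants distances of a bridge splitting, suitably normalized, converge under stabilization and perturbation to invariants of the knot. We give a shorter and more elementary proof. A parity count in a trivalent graph replaces the inductive proof of the lower bound, and one move on knot diagrams replaces the classification of bridge splittings of trivial tangles.
\end{abstract}

\maketitle

\section{Introduction}

A splitting surface carries two families of curves, those bounding disks on one side and those bounding disks on the other. How far apart these families lie says much about the underlying manifold. Hempel \cite{hempel} measured this distance in the curve complex of a Heegaard surface, and Bachman and Schleimer \cite{bs} did the same for bridge surfaces. Johnson \cite{johnson} used the dual curve complex and the pants complex instead, and found that distance minus genus converges under stabilization to an invariant of the manifold.

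Zupan \cite{zupan} carried Johnson's construction over to knots. A bridge surface $\Sigma$ of genus $g$ with $2b$ punctures has a dual curve distance $D(\Sigma)$ and a pants distance $D^P(\Sigma)$, recalled in Section \ref{complexes}. Its \emph{bridge complexity} and \emph{pants complexity} are
\[ B(\Sigma)=D(\Sigma)-(g+b-1), \qquad B^P(\Sigma)=D^P(\Sigma)-(g+b-1). \]
We give a new proof of the main theorem of \cite{zupan}, in the following form.

\begin{theorem}[Zupan]\label{main}
Suppose that $M$ is a closed orientable 3-manifold without $S^2\times S^1$ summands and that $K\subset M$ is a knot. Fix a $(g,b)$-bridge surface $\Sigma$, and for $h\geq g$ and $c\geq b$ choose any $(h,c)$-stabilization $\Sigma^h_c$ of it. For all sufficiently large $h$ and $c$,
\[ B(\Sigma^h_c)=\min_{\Sigma'}B(\Sigma') \qquad\text{and}\qquad B^P(\Sigma^h_c)=\min_{\Sigma'}B^P(\Sigma'), \]
where $\Sigma'$ ranges over the bridge surfaces for $(M,K)$. In particular, both complexities converge as $h,c\to\infty$, jointly or in either order, and the limits depend only on $(M,K)$.
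\end{theorem}

As in \cite{johnson} and \cite{zupan}, the theorem rests on three facts: the complexities are bounded below, any two splittings have a common stabilization, and stabilizing does not increase complexity.

The main simplification is in the lower bound $D(\Sigma)\geq g+b-1$. Zupan proves it by induction on $(b,g)$, decomposing $(M,K)$ along spheres and treating the remaining configurations case by case. The later computation for unlinks in \cite{abg} also cuts along common curves. We cut nothing. The bound comes from the Euler characteristic of one graph, together with the fact that three odd numbers have an odd sum. For bridge spheres, this graph and the parity of curves have been used in the study of Kirby--Thompson invariants \cite{apz,aptz}.

The existence of common stabilizations is due to Birman \cite{birman} for plats and to Hayashi \cite{hayashi} in general. Zupan derives it from the Reidemeister--Singer Theorem and from Hayashi and Shimokawa's classification of the bridge splittings of trivial arcs \cite{hs}. We avoid that classification by working with overpasses and underpasses in a diagram. The closest arguments are those of Ozawa \cite{ozawa}, for handlebody-knots in $S^3$, and Kang \cite[Section 2]{kang}, for diagrams on a Heegaard surface. Both go through a list of moves or singularities, whereas we need to check only one move. The argument also shows that $\Sigma^h_c$ is unique, a folklore fact proved for bridge spheres in \cite{jkot}. For the third fact we keep Zupan's construction, and merge its four cases into one lemma.

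Section \ref{moves} treats stable equivalence, and Section \ref{complexes} recalls the two complexes. The lower bound is proved in Section \ref{distance} and the theorem in Section \ref{complexity}. Section \ref{questions} contains an example and two questions.

\section{Stabilizations and Perturbations}\label{moves}

We work smoothly, and $M$ is always closed, connected and orientable. A \emph{$(g,b)$-bridge splitting} $(M,K)=(V,\alpha)\cup_\Sigma(W,\beta)$ is a genus $g$ Heegaard splitting whose surface $\Sigma$ meets $K$ transversely in $2b>0$ \emph{punctures}, such that the arcs of $\alpha=K\cap V$ are parallel into $\Sigma$ through disjoint \emph{bridge disks}, and likewise for $\beta=K\cap W$. We call two splittings \emph{equivalent} if the triples $(M,K,\Sigma)$ are diffeomorphic. This is weaker than isotopy, but it preserves $B$ and $B^P$, and it lets us move the knot rather than the surface.

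There are two elementary moves, each supported in a small ball. An \emph{elementary stabilization} adds an unknotted handle to $\Sigma$ away from $K$, raising $g$ by one. An \emph{elementary perturbation} replaces the arc of $K$ through a puncture by a planar zigzag crossing $\Sigma$ three times, raising $b$ by one. An \emph{$(h,c)$-stabilization} of $\Sigma$ is an $(h,c)$-bridge splitting obtained from $\Sigma$, up to equivalence, by a sequence of these moves.

Remove spines of $V$ and $W$ from $M$, and identify the rest with $\Sigma\times\R$, with $V$ on top. A \emph{coloring} of a knot diagram on $\Sigma$ divides it into at least two arcs, alternately red and blue, so that red passes over blue at every crossing. Every diagram has a coloring. Pushing the red arcs up and the blue arcs down gives a bridge splitting, with vertical bridge disks. Up to equivalence, every splitting with surface $\Sigma$ arises in this way: push the arcs of $K$ along their bridge disks until they are close to $\Sigma$, and put them in general position.

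\begin{lemma}\label{unique}
Changing the color of a short crossing-free interval inside an arc of a colored diagram is an elementary perturbation. For $h\geq g$ and $c\geq b$, all $(h,c)$-stabilizations of $\Sigma$ are equivalent.
\end{lemma}

\begin{proof}
Recoloring an interval next to a puncture is a perturbation at that puncture, and it gives the same pattern of colors on whichever side the interval lies. A short blue interval can be slid along the whole red arc containing it. Indeed, if it dips only slightly below $\Sigma$, it clears the blue arcs underneath, and the knot moves by an isotopy transverse to $\Sigma$. The same holds with the colors exchanged. Since $K$ is connected, all recolorings, and hence all elementary perturbations, give equivalent splittings.

All elementary stabilizations are equivalent too, because the handle can be moved anywhere in the connected surface $\Sigma-K$. Finally, the two moves commute, since they can be made in disjoint balls.
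\end{proof}

Thus $\Sigma^h_c$ is a stabilization of $\Sigma^{h'}_{c'}$ whenever $h\geq h'$ and $c\geq c'$. It follows that \emph{stable equivalence}, the relation of having a common stabilization, is transitive.

We use two classical theorems. The Reidemeister--Singer Theorem \cite{reid2,singer} says that any two Heegaard surfaces of $M$ become isotopic after stabilizations. Reidemeister's Theorem \cite{reid1}, whose proof is local and applies on any surface, says that diagrams of knots isotopic in $\Sigma\times\R$ are related by isotopies of $\Sigma$ and the three Reidemeister moves.

\begin{theorem}[Hayashi]\label{stable}
Any two bridge splittings of $(M,K)$ are stably equivalent.
\end{theorem}

\begin{proof}
By the Reidemeister--Singer Theorem, we may stabilize and then move one splitting by an ambient isotopy, so that both have the same surface $\Sigma$. They are then given by colored diagrams on $\Sigma$ of two knots that are isotopic in $M$.

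The stable class of a colored diagram does not depend on its coloring. Two colorings agree near the crossings, so on each segment between crossings their numbers of color changes have the same parity. Perturbations make these numbers equal by Lemma \ref{unique}, and then the colorings differ only by sliding the color changes. The same applies to a diagram with no crossings.

It remains to compare diagrams. Let $a$ be an embedded arc of a diagram that passes over every strand it crosses. To \emph{reroute} $a$ is to replace it by another such arc $a'$ that is isotopic to $a$ in $V$ with endpoints fixed. We also allow this move with ``under'' and $W$ in place of ``over'' and $V$.

Rerouting preserves the stable class. Color $a$ and $a'$ red. Color the common part of the two diagrams so that red passes over blue at its own crossings, and so that it is blue near its ends and wherever it passes under $a$ or $a'$. In general position these are conditions at finitely many distinct points, so they can all be met. Keep the common part below height $1$, lift $a$ and $a'$ to height $1$, and join them to their endpoints by vertical segments. The part of $V$ at height at least $1$, together with the spine, is a copy of $V$. It therefore contains an isotopy from one lifted arc to the other, and this isotopy misses $\Sigma$ and the rest of the knot. So the two colored diagrams give equivalent splittings.

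Now a generic isotopy between our two knots passes through edges of the spines at finitely many times, and Reidemeister's Theorem applies in between. Each of these events is a rerouting:
\begin{itemize}
\item When the knot passes through a spine, a short arc lying above (or below) all the rest moves from one side of an edge to the other. Here $a$ and $a'$ are the two halves of the boundary of a meridian disk.
\item In the second and third Reidemeister moves, $a$ and $a'$ are the two positions of the top strand.
\item In the first Reidemeister move, $a$ runs from a point of the small loop to a point just beyond the overcrossing, and $a'$ is a crossing-free shortcut between these points.
\end{itemize}
In the last two cases $a$ and $a'$ lie in a disk in $\Sigma$, so they are isotopic with endpoints fixed.
\end{proof}

\section{The Dual Curve and Pants Complexes}\label{complexes}

Let $\Sigma_K=\Sigma-K$. Whenever we speak of distances or complexities we assume $(g,b)\neq(0,1)$, so that $\Sigma_K$ has pants decompositions. Each has $3g+2b-3$ curves and $2g+2b-2$ pairs of pants.

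The \emph{dual curve complex} $C^*(\Sigma_K)$ is the graph whose vertices are the isotopy classes of pants decompositions, with an edge between any two that differ in one curve. The \emph{pants complex} $P(\Sigma_K)$ keeps only those edges for which the old and new curves meet once in a one-holed torus or twice in a four-holed sphere. Both graphs are connected \cite{ht,hls}.

A \emph{c-disk} in $(V,\alpha)$ is a properly embedded disk that has essential boundary in $\Sigma_K$ and meets $\alpha$ transversely in at most one point. A vertex \emph{defines} $(V,\alpha)$ if each of its curves bounds a c-disk there. Such vertices exist: the frontiers of neighborhoods of the bridge disks, with $g$ further disks, cut from $V$ a ball missing $\alpha$, and any pants decomposition containing their boundaries will do.

The distance $D(\Sigma)$ is the least length of a path in $C^*(\Sigma_K)$ from a vertex defining $(V,\alpha)$ to a vertex defining $(W,\beta)$. Using $P(\Sigma_K)$ instead gives $D^P(\Sigma)$. Clearly $D^P(\Sigma)\geq D(\Sigma)$.

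\section{A lower bound for distance}\label{distance}

In this section $M$ has no $S^2\times S^1$ summand, so every embedded sphere separates $M$.

\begin{lemma}\label{parity}
A curve $\gamma$ that bounds c-disks in both $(V,\alpha)$ and $(W,\beta)$ separates $\Sigma$. If there are punctures on both sides of $\gamma$, then there is an odd number on each side.
\end{lemma}

\begin{proof}
The two disks form a sphere $S$ with $S\cap\Sigma=\gamma$. Since $S$ separates $M$, the curve $\gamma$ separates $\Sigma$. If both sides contain punctures, then $K$ crosses $S$ at least twice, and therefore exactly twice, once in $V$ and once in $W$. On each side of $S$ the knot is then a single arc running from $V$ to $W$, and such an arc crosses $\Sigma$ an odd number of times.
\end{proof}

\begin{lemma}\label{bound}
Every $(g,b)$-bridge splitting satisfies $D(\Sigma)\geq g+b-1$. Hence $B^P(\Sigma)\geq B(\Sigma)\geq 0$.
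\end{lemma}

\begin{proof}
Let $v$ define $(V,\alpha)$, let $w$ define $(W,\beta)$, and let $n$ be the number of curves of $v$ that are not in $w$. Each step of a path changes one curve, so it suffices to show that $n\geq g+b-1$.

Let $G$ be the graph dual to $v$. It has a trivalent vertex for each pair of pants and an edge for each curve. It also has a leaf for each puncture, joined to the pair of pants containing that puncture. Then $G$ is connected, and
\[ \chi(G)=(2g+2b-2)-(3g+2b-3)=1-g. \]
Delete the $n$ open edges corresponding to curves not in $w$. By Lemma \ref{parity}, every remaining edge separates $G$. What remains is therefore a forest, and its number of trees is its Euler characteristic, $1-g+n$.

No tree contains three punctures. Otherwise the paths between them would meet at a trivalent vertex, and the three edges at that vertex, each separating $G$, would divide the $2b$ punctures into three nonempty sets. Each set has odd size, either because its edge ends at a leaf or by Lemma \ref{parity}. But three odd numbers cannot add up to $2b$. So there are at least $b$ trees, and $1-g+n\geq b$.
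\end{proof}

\section{Convergence of the Complexities}\label{complexity}

The construction in the next proof is the one used in \cite[Section 5]{zupan}.

\begin{lemma}\label{monotone}
If $\Sigma'$ is obtained from $\Sigma$ by one elementary move, then $B(\Sigma')\leq B(\Sigma)$ and $B^P(\Sigma')\leq B^P(\Sigma)$.
\end{lemma}

\begin{proof}
In either complex, take a shortest path $v_0,\dots,v_n$ from a vertex defining $(V,\alpha)$ to one defining $(W,\beta)$, and choose c-disks for the curves of $v_0$ and $v_n$. Let $N$ be a ball about a puncture, small enough to miss these disks and the curves of every $v_i$. By Lemma \ref{unique}, we may make the move inside $N$. The curve $\sigma=\partial N\cap\Sigma'$ bounds a c-disk on each side of $\Sigma'$, namely a hemisphere of $\partial N$.

The move creates curves $\eps$ and $\eps'$ in $N\cap\Sigma'$, bounding disks that miss the knot on the $V$ side and the $W$ side respectively. For a perturbation, $N\cap\Sigma'$ is a disk with three punctures; the curves surround the ends of the two new bridges and meet twice. For a stabilization, they are the two meridians of the new handle and meet once. In that case the curve $\tau$ that cuts off the handle also bounds a disk missing the knot on each side.

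Add $\sigma$ and $\eps$ to every $v_i$, together with $\tau$ in the case of a stabilization. This gives a path of pants decompositions of $\Sigma'_K$ in the same kind of complex, since outside $N$ we have only replaced a puncture by $\sigma$. Its first vertex defines the $V$ side. One more step, exchanging $\eps$ for $\eps'$, is allowed in both complexes and reaches a vertex defining the $W$ side. So the distance grows by at most one, while $g+b$ grows by exactly one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bound}, the values of $B$ are nonnegative integers, so some bridge surface $\Sigma_0$ for $(M,K)$ minimizes $B$. By Theorem \ref{stable}, $\Sigma$ and $\Sigma_0$ have a common $(h_*,c_*)$-stabilization. If $h\geq h_*$ and $c\geq c_*$, then $\Sigma^h_c$ is a stabilization of $\Sigma_0$ by Lemma \ref{unique}. Minimality and Lemma \ref{monotone} now give
\[ B(\Sigma_0)\leq B(\Sigma^h_c)\leq B(\Sigma_0). \]
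This determines the joint limit. With one index fixed, $B(\Sigma^h_c)$ is nonincreasing and nonnegative in the other, so the inner limits exist, and both iterated limits also equal $B(\Sigma_0)$. The same argument applies to $B^P$.
\end{proof}

\section{Questions}\label{questions}

The hypothesis on $M$ entered only through Lemma \ref{parity}, and it cannot simply be dropped. In $S^2\times S^1$, let $\Sigma$ be the product of the equator with $S^1$, and isotope $K=\{\mathrm{pt}\}\times S^1$ so that its first coordinate oscillates along a meridian, crossing the equator $2b$ times. Take one equator between each pair of consecutive punctures. These $2b$ curves form a pants decomposition that defines both sides, since each sphere $S^2\times\{t\}$ meets $K$ once. Hence $B(\Sigma)=B^P(\Sigma)=-b$, which is unbounded below. So the lower bound conjectured in the introduction of \cite{abg} needs a further hypothesis.

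\begin{question}
Is a sphere meeting $K$ in a single point the only obstruction to the existence of finite limits?
\end{question}

The proof gives no control over the point at which the complexities become constant.

\begin{question}
Can $h_*$ and $c_*$ be bounded in terms of $g$, $b$ and $B^P(\Sigma)$?
\end{question}

\end{document}
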